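\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof that stable Kneser graphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k\geq 1$, $s\geq 2$ and $n\geq sk+1$, the $s$-stable Kneser graph $S(n,k,s)$ is the disjointness graph of those $k$-subsets of~$\ZZ_n$ whose elements are pairwise at cyclic distance at least~$s$.
The case $s=2$ gives the Schrijver graphs.
M\"utze and Namrata, and independently Ledezma and Pastine, showed that all these graphs are Hamiltonian.
We give a short greedy proof: as long as the current cycle misses a vertex, we insert all rotations of the lexicographically least missing one.
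The resulting Hamilton cycle can be traversed in time~$\cO(k)$ per vertex.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k\geq 1$ and $n\geq 2k+1$.
The vertices of the \emph{Kneser graph} $K(n,k)$ are the $k$-subsets of $\ZZ_n=\{0,1,\ldots,n-1\}$, and two of them are adjacent if they are disjoint.
The \emph{gaps} of a vertex $\{a_1<\cdots<a_k\}$ are the integers
\[
a_2-a_1,\quad a_3-a_2,\quad \ldots,\quad a_k-a_{k-1},\quad n+a_1-a_k.
\]
For $s\geq 2$ and $n\geq sk+1$, the vertices all of whose gaps are at least~$s$ induce the \emph{$s$-stable Kneser graph} $S(n,k,s)$, and $S(n,k):=S(n,k,2)$ is the \emph{Schrijver graph}.
These graphs come from coloring problems.
Lov\'asz~\cite{Lov78} determined the chromatic number of~$K(n,k)$, Schrijver~\cite{Sch78} found that $S(n,k)$ is a vertex-critical subgraph that needs equally many colors, and Meunier~\cite{Meu11} proposed a formula for general~$s$.

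This paper is about Hamilton cycles.
Merino, M\"utze and Namrata~\cite{MMN25} found one in every Kneser graph $K(n,k)$ other than the Petersen graph.
The stable case was settled by M\"utze and Namrata~\cite{MN24} and, independently, by Ledezma and Pastine~\cite{LP25}.
Our contribution is a simpler proof of their theorem.

\begin{theorem}
\label{thm:ham}
If $k\geq 1$, $s\geq 2$ and $n\geq sk+1$, then $S(n,k,s)$ is Hamiltonian.
This includes all Schrijver graphs.
\end{theorem}

M\"utze and Namrata also generate a Hamilton cycle with $\cO(n)$ time per vertex, and with $\cO(n)$ memory and initialization time.
Our proof yields this result too, in a slightly sharper form.
We store a vertex as the increasing list of its elements, and we count integers with $\cO(\log n)$ bits at unit cost.

\begin{theorem}
\label{thm:algo}
If $k\geq 1$, $s\geq 2$ and $n\geq sk+1$, then the vertices of~$S(n,k,s)$ can be listed in the order of a Hamilton cycle with $\cO(k)$ time per vertex, and with $\cO(k)$ memory and initialization time.
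\end{theorem}

Printing each vertex as a bitstring instead takes time~$\cO(n)$.

Both earlier proofs split the graph into its orbits under rotation, which are cycles, and join these along 4-cycles obtained by moving one element of a set by one position.
Most of their work goes into showing that enough such joins can be made without conflicts.
For this, both build an auxiliary graph on the orbits, prove that it is connected, and pass to a spanning tree.
M\"utze and Namrata prove connectivity by encoding a bitstring by the signed lengths of its maximal matched and unmatched substrings, and decreasing this code lexicographically in a three-way case distinction.
They do this for $s=2$ and then adapt it to larger~$s$.
Ledezma and Pastine determine the length of an orbit from the period of its gaps, show that this length bounds the degree in the auxiliary graph, and assign edges to the joins level by level along the tree.
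Molnar, Pohoata and Zheng~\cite{MPZ26} recently treated Kneser graphs of triangulations in a similar way, inserting the orbits one by one with the help of a spanning tree and a degree bound.

We keep the orbits and the 4-cycles, as well as the idea from~\cite{MN24} of making all joins at one fixed position of~$\ZZ_n$.
What is new is that a single extremal choice replaces the rest.
The lexicographically least vertex missing from the current cycle tells us both which orbit to insert and where to insert it.
No auxiliary graph, connectivity lemma, spanning tree, encoding or degree count is needed, and all $s\geq 2$ are handled at once.
The move we apply to that vertex, shortening its first gap that exceeds the minimum, is familiar from the generation of fixed-density necklaces; see~\cite{RSW12}.

\subsection{Outline of this paper}

Section~\ref{sec:ham} proves Theorem~\ref{thm:ham} from first principles.
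Section~\ref{sec:algo} derives Theorem~\ref{thm:algo} from the same construction and a standard string algorithm.

\section{Proof of Theorem~\ref{thm:ham}}
\label{sec:ham}

From now on, `vertex' means a vertex of~$S(n,k,s)$.
We write $A\prec B$ if the increasing list of the elements of~$A$ is lexicographically smaller than that of~$B$, and `least' refers to this order.
We single out the vertex $R:=\{0,s,2s,\ldots,(k-1)s\}$.

\subsection{The cycle factor}

The rotation $A\mapsto A+t:=\{a+t \bmod n\mid a\in A\}$ is an automorphism of~$S(n,k,s)$ for every integer~$t$.
Any vertex~$A$ is disjoint from~$A+1$, since $s\geq 2$.
Also $A+2\neq A$, as otherwise $A$ would have at least $n/2>k$ elements.
Hence the distinct sets among $A,A+1,A+2,\ldots$ form a cycle~$C(A)$ of length at least~3, the \emph{orbit} of~$A$.
The orbits partition the vertices, and each of their edges has the form $e(A):=\{A,A+1\}$ for exactly one vertex~$A$.

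\subsection{Joining the cycles}

Let $B=\{b_1<\cdots<b_k\}$ be a vertex with $b_1=0$ and $B\neq R$.
Then $b_i-b_{i-1}>s$ for some $i\geq 2$.
Take the first such~$i$, put $c:=b_i-1$, and let $B'$ arise from~$B$ by replacing $c+1$ with~$c$.
The only gap that shrinks was larger than~$s$, so $B'$ is a vertex, and $B'\prec B$.
Borrowing a term from~\cite{MN24}, we define the \emph{connector of~$B$} as the pair of vertices
\begin{equation}
\label{eq:conn}
(X,Y):=(B'-c,\;B+1-c).
\end{equation}

\begin{lemma}
\label{lem:conn}
Every connector $(X,Y)$ has the following properties.
\begin{enumerate}
\item[(i)] $X$ and $Y$ are disjoint, with $0\in X$ and hence $0\notin Y$.
\item[(ii)] $Y$ arises from~$X+1$ by replacing $1$ with~$2$. In particular, $X$ determines~$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B+1$ is disjoint from~$B$, and it does not contain~$c$, because $b_{i-1}<c-1<b_i$.
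So it is disjoint from~$B'$, which contains~$c$.
Rotating by~$-c$ gives~(i).
The set $B$ arises from~$B'$ by replacing $c$ with~$c+1$, and rotating by~$1-c$ gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We start with the cycle $H:=C(R)$ and enlarge it by one whole orbit per step.

Suppose that $H$ misses a vertex, and let $B$ be the least one.
Then $B\neq R$, and $0\in B$, since otherwise $B-1$ would be a smaller missing vertex.
Let $(X,Y)$ be the connector of~$B$.
As $B'\prec B$, the vertex~$B'$ lies on~$H$, and so does its rotation~$X$.
On the other hand, $C(Y)=C(B)$ has no vertex on~$H$.
By Lemma~\ref{lem:conn}(i), $X$ is adjacent to~$Y$, and so $X+1$ is adjacent to~$Y+1$.
Provided that $e(X)$ is an edge of~$H$, we can therefore replace it with the path
\[
X,\;Y,\;Y-1,\;Y-2,\;\ldots,\;Y+1,\;X+1,
\]
which runs through all of~$C(Y)$ and omits only its edge~$e(Y)$.
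This completes the step.

It remains to check that $e(X)$ is an edge of~$H$.
The only edges of the visited orbits that $H$ lacks are $e(\tilde X)$ and~$e(\tilde Y)$ for the connectors $(\tilde X,\tilde Y)$ of earlier steps.
We have $X\neq\tilde Y$, because $0\in X$ and $0\notin\tilde Y$.
We also have $X\neq\tilde X$, because otherwise $Y=\tilde Y$ by Lemma~\ref{lem:conn}(ii), and $Y$ would already lie on~$H$.
So the step is always possible, and the process ends with a Hamilton cycle.
\end{proof}

As an example, consider $S(6,2)$, writing $ab$ for~$\{a,b\}$.
We start with $(02,13,24,35,04,15)$.
The least missing vertex is $B=03$, with connector $(04,25)$, and one step produces the Hamilton cycle $(02,13,24,35,04,25,14,03,15)$.

\section{Proof of Theorem~\ref{thm:algo}}
\label{sec:algo}

Let $H$ be the Hamilton cycle built in Section~\ref{sec:ham}.
Every orbit other than~$C(R)$ was inserted exactly once, using the connector of its least vertex, which we call the \emph{connector of the orbit}.
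If $(X,Y)$ is the connector of an orbit, we call $X$ and~$Y$ \emph{partners} and write $p(X):=Y$ and $p(Y):=X$.
No vertex has two partners: in each step, $Y$ was not yet on the cycle, and we checked that $X$ does not occur in an earlier connector.

To find partners we use the following result of Booth~\cite{Boo80} and Shiloach~\cite{Shi81}, which is also the tool used in~\cite{MN24}.
Given a sequence of $k$ elements of a totally ordered set, its lexicographically least cyclic shift can be computed in $\cO(k)$ time and memory, counting comparisons at unit cost.

\begin{lemma}
\label{lem:partner}
Given a vertex~$A$, we can compute $p(A)$, or find that it is undefined, in $\cO(k)$ time and memory.
\end{lemma}

\begin{proof}
The least vertex~$B$ of~$C(A)$ contains~$0$, so it equals $A-a$ for some $a\in A$.
These $k$ rotations are ordered in the same way as their gap sequences, which are the cyclic shifts of the gap sequence of~$A$.
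The cited result therefore finds~$B$ in time~$\cO(k)$.
If $B\neq R$, then~\eqref{eq:conn} gives the connector of~$C(A)$ in time~$\cO(k)$.

By Lemma~\ref{lem:conn}, there is only one orbit whose connector can contain~$A$.
If $0\notin A$, it is~$C(A)$.
If $0\in A$, it is~$C(A^*)$, where $A^*$ arises from~$A+1$ by replacing $1$ with~$2$.
If $A^*$ is not a vertex, or if the orbit in question is~$C(R)$, then $p(A)$ is undefined.
Otherwise we compute the connector of this orbit and check whether it contains~$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The cycle~$H$ arises from the union of all orbits by exchanging, for all partners $X$ and~$Y$, the edges $e(X)$ and~$e(Y)$ for the edges $\{X,Y\}$ and $\{X+1,Y+1\}$.
Hence the two neighbors of a vertex~$A$ on~$H$ are
\[
\begin{cases}
p(A) & \text{if $p(A)$ is defined},\\
A+1 & \text{otherwise},
\end{cases}
\qquad\text{and}\qquad
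\begin{cases}
p(A-1)+1 & \text{if $p(A-1)$ is defined},\\
A-1 & \text{otherwise}.
\end{cases}
\]
By Lemma~\ref{lem:partner}, both can be computed in $\cO(k)$ time and memory.
The algorithm starts at~$R$ and moves to either neighbor.
From then on it keeps only the current and the previous vertex, and it moves to the neighbor that differs from the previous vertex, until it is back at~$R$.
\end{proof}

\end{document}
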